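# Sharp thresholds for the Gaussian approximation of random matrix moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Nagel proved that the first $k$ standardized coordinates of a uniform point in the $n$-th moment space of $p\times p$ matrix measures converge to independent Gaussian ensembles, for fixed $k$ and $p$. We let both parameters grow. For $k\ge2$, convergence in total variation holds if and only if $kp=o(\sqrt n)$, and we find the limiting distance in every regime. We also prove a non-asymptotic Fisher information bound for every linear marginal. For fixed $p$, it extends the limit theorem to moments of any order $o(n)$, and this range is optimal.

## 1. Introduction and results

Let $\mathsf H$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $p\times p$ matrices, with inner product $\operatorname{tr}(xy)$. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. Put
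$$\kappa=1+\tfrac\beta2(p-1),\qquad d=\dim\mathsf H=p\kappa .$$
Let $G_1,G_2,\dots$ be independent with density proportional to $e^{-\operatorname{tr}x^2/2}$ on $\mathsf H$, that is, GOE or GUE matrices.

Let $(S_1,\dots,S_n)$ be uniform on the set of vectors $(\int x^j\,d\mu)_{j=1}^n$, where $\mu$ ranges over the nonnegative $\mathsf H$-valued measures on $[0,1]$ with total mass $I$. With $T_j$ the Chebyshev polynomials and $\mu$ any representing measure, set
$$M_j=\int T_j(2x-1)\,d\mu(x),\qquad X_j=\sqrt{2\kappa n}\,M_j .$$
Write $X=(X_1,\dots,X_k)$ and $G=(G_1,\dots,G_k)$.

Expanding $\cos^{2i}(\theta/2)$ gives $S_i-S_i^0=\frac12\sum_{j=1}^i a_{ij}M_j$, where $S_i^0=4^{-i}\binom{2i}{i}I$ and $a_{ij}=4^{1-i}\binom{2i}{i-j}$. With $\mathsf A=(a_{ij})$ we therefore have
$$X=\sqrt{8\kappa n}\,(\mathsf A^{-1}\otimes I)(S_i-S_i^0)_{i\le k}.$$
This is exactly the vector studied by Dette and Nagel.

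### Previous results

Chang, Kemperman and Studden [5] proved that $X\Rightarrow G$ for $p=1$ and fixed $k$. Dette and Nagel [8, Theorems 2.2 and 5.3] proved it for fixed $p$ and $k$. Later central limit theorems treat the unit circle [12], unbounded intervals [9] and other distributions [11], again for fixed $k$ and $p$. Dette and Tomecki [10] let the order and the matrix size grow, but for logarithms of Hankel determinants, which are sums of independent variables. I know of no earlier Gaussian approximation of the moment vector itself with growing $k$, even for $p=1$.

### New results

For a random vector $Y$ with density $f$ relative to the standard Gaussian law, let $\mathcal I(Y)=\mathbb E|\nabla\log f(Y)|^2$ be its relative Fisher information. By the inequalities of Pinsker and Gross, its total variation distance and relative entropy with respect to that law satisfy
$$4d_{TV}^2\le 2\,\mathrm{KL}\le\mathcal I. \tag{1}$$
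Define $b\in\mathsf H^k$ by $b_j=\sqrt{\kappa/(2n)}\,I$ for even $j$ and $b_j=0$ for odd $j$. Then $|b|^2=d\lfloor k/2\rfloor/(2n)$.

**Theorem 1 (all marginals).** There are absolute constants $C,n_0$ such that the following hold for all $n\ge n_0$, $k\le n/2$ and $p\ge1$.

(a) $\|\operatorname{Cov}X-\mathrm{Id}\|\le Ck/n$ and $|\mathbb EX-b|\le C\frac kn\sqrt{kd/n}$.

(b) If $\Pi_{\mathcal E}$ is the orthogonal projection onto a subspace $\mathcal E\subset\mathsf H^k$ of dimension $r$, then
$$\mathcal I\big(\Pi_{\mathcal E}(X-\mathbb EX)\big)\le C\,\frac{rk}{n},\qquad \mathcal I(\Pi_{\mathcal E}X)\le C\,\frac{(r+d)k}{n}.$$

In particular, for all $n,p$ and all indices $j_1<\dots<j_s\le k\le n$,
$$d_{TV}\big((X_{j_1},\dots,X_{j_s}),(G_1,\dots,G_s)\big)\le Cp\sqrt{sk/n}. \tag{2}$$
(This is trivial when $n<n_0$ or $k>n/2$.)

Next, put $c_p=\frac{p(p^2+3p+4)}{8(p+1)}$ for $\beta=1$ and $c_p=\frac{p^2+1}{4}$ for $\beta=2$. Define
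$$\sigma_{n,k,p}^2=\begin{cases}\dfrac{c_p\,k(k-1)}{n}+\dfrac{d\lfloor k/2\rfloor}{2n},&k\ge2,\\[2mm] \dfrac{\beta p^2}{32n^2},&k=1.\end{cases}$$
For $k\ge2$ we have $\sigma_{n,k,p}^2\asymp k^2p^2/n$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (the complete transition).**
$$\lim_{n\to\infty}\ \sup_{1\le k\le n,\ p\ge1}\Big|d_{TV}(X,G)-\big(2\Phi(\sigma_{n,k,p}/2)-1\big)\Big|=0 .$$
Thus, for $k\ge2$, the distance tends to $0$ if and only if $kp/\sqrt n\to0$, and it tends to $1$ if and only if $kp/\sqrt n\to\infty$. For $k=1$ the transition is at $p\asymp n$.

**Theorem 3 (optimal ranges).** Let $k=k_n\le n$.

(a) Let $p=p_n$ be arbitrary and $k\ge2$. Then $\langle\lambda_n,X\rangle\Rightarrow N(0,1)$ for every sequence of unit vectors $\lambda_n\in\mathsf H^k$ if and only if $kp^2=o(n)$.

(b) Let $p$ be fixed. Then $(X_{j_1},\dots,X_{j_s})\Rightarrow(G_1,\dots,G_s)$ for every fixed $s$ and all $n$-dependent indices $j_1<\dots<j_s\le k$ if and only if $k=o(n)$.

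(c) Let $p$ be fixed. The total variation distance from the law of $(S_1,\dots,S_k)$ to the set of *all* Gaussian laws tends to $0$ if and only if $k=o(\sqrt n)$.

The proof in [8] linearizes the map from canonical moments to moments. We work instead with the density of $X$. It is log-concave, and its Hessian is controlled from both sides by the Bernstein–Szegő weight. It follows that the covariance and the Fisher information matrix are both at most $(1+Ck/n)\mathrm{Id}$, which forces the marginals to be nearly Gaussian.

Theorem 2 is analogous to the Wishart-to-GOE transition of Bubeck–Ding–Eldan–Rácz and Jiang–Li. Expanding the likelihood ratio under the Gaussian law in the critical window follows Rácz and Richey [15].

### Standard tools

* **Brascamp–Lieb inequality and concentration** [3, 1]. Let $Y$ have density $e^{-\varphi}$ on an open convex set, with $\nabla^2\varphi>0$. Then $\operatorname{Var}f(Y)\le\mathbb E\langle\nabla f,(\nabla^2\varphi)^{-1}\nabla f\rangle$. If $\nabla^2\varphi\ge c\,\mathrm{Id}$ and $f$ is 1-Lipschitz, then $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-ct^2/2}$.
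* **Second-order Poincaré inequality** [6, Theorem 2.2]. Let $U$ be a polynomial in a standard Gaussian vector, with mean $0$ and variance $\sigma^2$. Then $d_{TV}(U,N(0,\sigma^2))\le2\sqrt5\,\sigma^{-2}(\mathbb E|\nabla U|^4)^{1/4}(\mathbb E\|\nabla^2U\|^4)^{1/4}$.
* **Johansson's theorem** [13]. For fixed $j$, as $p\to\infty$, the variable $\operatorname{tr}2T_j(G_1/(2\sqrt\kappa))$ minus its mean converges in law to $N(0,2j/\beta)$.
* **Borell's lemma** [2]. A tight sequence of log-concave random vectors of fixed dimension has bounded moments of every order.

Below, $n$ is large and constants are absolute unless stated otherwise. Matrix $O(\cdot)$ terms refer to the operator norm. An integral without a measure is taken over $z=e^{i\theta}$ against $d\theta/2\pi$. We write $A^{-*}=(A^*)^{-1}$.

## 2. The density of the moments

This section is classical; see [7] for the matrix Szegő recursion and [8] for the Beta laws. We include proofs in the form needed later.

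Let $\mathbb B=\{\alpha\in\mathsf H:\|\alpha\|<1\}$. Given $\alpha_1,\alpha_2,\ldots\in\mathbb B$, put $\rho_m=(I-\alpha_m^2)^{1/2}$ and $R_m=\rho_1\cdots\rho_m$, with $R_0=I$. Define matrix polynomials by $A_0=B_0=I$ and
$$A_m=\rho_m^{-1}(A_{m-1}-z\alpha_mB_{m-1}),\qquad B_m=\rho_m^{-1}(zB_{m-1}-\alpha_mA_{m-1}).$$
Then $B_m(z)=z^mA_m(1/z)$, $A_m(0)=R_m^{-1}$, and
$$A_m^*A_m-B_m^*B_m=A_{m-1}^*A_{m-1}-|z|^2B_{m-1}^*B_{m-1}.$$
Write
$$u_m=zB_{m-1}A_{m-1}^{-1},\qquad F_m=\rho_m^{-1}(I-\alpha_mu_m),\qquad\text{so that}\quad A_m=F_mA_{m-1}.$$
By induction, $u_m$ is a contraction and $A_m$ is invertible for $|z|\le1$, and $u_m$ is unitary for $|z|=1$.

On the circle define the Bernstein–Szegő weight
$$W_m=(A_m^*A_m)^{-1}=(B_m^*B_m)^{-1}.$$
It is positive definite and even in $\theta$. For $\beta=1$ it is real, since then $W_m(-\theta)=\overline{W_m(\theta)}$. Hence $W_m^{-1}$ is an $\mathsf H$-valued cosine polynomial of degree at most $m$. Since $\log|\det A_k|$ is harmonic in the disc,
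$$V:=-\sum_{m\le k}\log\det(I-\alpha_m^2)=-\int\log\det W_k. \tag{3}$$

Let $K_k\subset\mathsf H^k$ be the set of possible vectors $(M_1,\dots,M_k)$. Substituting $2x-1=\cos\theta$, it consists of the vectors $(\int\cos j\theta\,d\nu)_{j\le k}$, where $\nu$ is an even nonnegative $\mathsf H$-valued measure of mass $I$ on the circle.

**Lemma 4.** We have $\int W_k=I$. The formula $M_j=\int W_k\cos j\theta$, $j\le k$, defines a diffeomorphism $\mathbb B^k\to\operatorname{int}K_k$, and
$$M_m=\int W_{m-1}\cos m\theta+R_{m-1}\alpha_mR_{m-1}^*. \tag{4}$$

*Proof.* Put $A=A_{m-1}$, $B=B_{m-1}$ and $Z=\alpha_mu_m$. On the circle $ZZ^*=\alpha_m^2$, so
$$W_m=A^{-1}(I-Z)^{-1}(I-ZZ^*)(I-Z^*)^{-1}A^{-*}=A^{-1}\Big(I+\sum_{l\ge1}(Z^l+Z^{*l})\Big)A^{-*}. \tag{5}$$
Also $u_mA^{-*}=zB^{-*}=z^mA(\bar z)^{-*}$. Therefore $W_m-W_{m-1}=h+h^*$, where
$$h=z^mA^{-1}(I-Z)^{-1}\alpha_mA(\bar z)^{-*}=z^mR_{m-1}\alpha_mR_{m-1}^*+\cdots$$
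is holomorphic on the closed disc. So $W_m$ and $W_{m-1}$ have the same Fourier coefficients of order less than $m$, and (4) holds. By the triangular form of (4), the map is a diffeomorphism onto an open subset of $\mathsf H^k$ contained in $K_k$.

For surjectivity, let $(M_1,\dots,M_m)\in\operatorname{int}K_m$ have representing measure $\nu$. By induction its first $m-1$ entries come from $\alpha_1,\dots,\alpha_{m-1}\in\mathbb B$. Define $\alpha_m\in\mathsf H$ by (4). The moments of $\nu$ and $W_{m-1}$ agree below order $m$, and $B$ has leading coefficient $R_{m-1}^{-1}$. Hence
$$\int A\,d\nu\,A^*=\int B\,d\nu\,B^*=I,\qquad\int zB\,d\nu\,A^*=\int zBA^{-1}+\alpha_m=\alpha_m .$$
Positivity of the Gram matrix gives $\|\alpha_m\|\le1$. This remains true under small changes of $M_m$, so $\|\alpha_m\|<1$. ∎

The map $\alpha\mapsto R\alpha R^*$ on $\mathsf H$ has Jacobian $\det(RR^*)^\kappa$. So the map in Lemma 4 has Jacobian $\prod_{m\le k}\det(I-\alpha_m^2)^{\kappa(k-m)}$. Taking $k=n$ shows that, under the uniform law, the $\alpha_m$ are independent with densities proportional to $\det(I-\alpha^2)^{\kappa(n-m)}$. Changing variables back,
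$$(M_1,\dots,M_k)\text{ has density proportional to }e^{-\kappa(n-k)V}\text{ on }\operatorname{int}K_k. \tag{6}$$

## 3. Estimates for the random weight

For a complex $p\times p$ matrix $Y$ put
$$\mathcal K(Y)=\kappa^{-1}\mathbb E[G_1YG_1]=\kappa^{-1}\Big(\tfrac\beta2(\operatorname{tr}Y)I+\big(1-\tfrac\beta2\big)Y^{\mathsf T}\Big). \tag{7}$$
Then $\mathcal K(I)=I$ and $\|\mathcal K(Y)\|\le\|Y\|$.

**Lemma 5.** Let $\alpha$ have density proportional to $\det(I-\alpha^2)^{\kappa N}$ on $\mathbb B$, and let $\eta=\|\alpha\|/(1-\|\alpha\|)$. For each $q\ge1$ and all sufficiently large real $N$, uniformly in $p$,
$$\mathbb E\eta^q\le C_qN^{-q/2},\qquad\mathbb E[\alpha Y\alpha]=\frac{\mathcal K(Y)}{2N}+O(\|Y\|N^{-2}).$$

*Proof.* Let $\psi(\alpha)=-\log\det(I-\alpha^2)$. In an eigenbasis of $\alpha$, with eigenvalues $a_i$, its Hessian in direction $h$ is
$$\sum_{i,j}|h_{ij}|^2\Big(\frac1{(1-a_i)(1-a_j)}+\frac1{(1+a_i)(1+a_j)}\Big)\ge2|h|^2.$$
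The law of $\alpha$ is symmetric, so $\mathbb P(|y^*\alpha y|>t)\le2e^{-\kappa Nt^2}$ for unit vectors $y$. The unit sphere has a $\frac14$-net of size at most $9^{\beta p}\le e^{5\kappa}$, and $\|\alpha\|\le2\max|y^*\alpha y|$ over this net. Hence
$$\mathbb P(\|\alpha\|>t)\le2e^{\kappa(5-Nt^2/4)}. \tag{8}$$
This gives $\mathbb E[\eta^q;\|\alpha\|\le\frac12]\le C_qN^{-q/2}$.

For the remaining part, use $\eta\le2e^{\psi}$. Since $\psi$ is convex and $\psi(0)=0$, the function
$$s\mapsto s^d\int_{\mathbb B}e^{-s\psi(\alpha)}d\alpha=\int_{s\mathbb B}e^{-s\psi(y/s)}dy$$
is nondecreasing. Thus $\mathbb Ee^{2q\psi}\le(1-\frac{2q}{\kappa N})^{-d}\le e^{2\kappa}$ for $N\ge4q$. By Cauchy–Schwarz and (8), $\mathbb E[\eta^q;\|\alpha\|>\frac12]\le C_qe^{-N/64}$ for large $N$.

Finally, $\nabla\psi=2\alpha(I-\alpha^2)^{-1}$. Integrating by parts along an orthonormal basis $(e_i)$ of $\mathsf H$ gives
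$$2\kappa N\,\mathbb E[\alpha(I-\alpha^2)^{-1}Y\alpha]=\sum_ie_iYe_i=\kappa\mathcal K(Y).$$
The second claim follows because $\|\alpha(I-\alpha^2)^{-1}-\alpha\|\le\eta^3$. ∎

In the rest of this section and in Section 4, $m\le k\le n/2$. Let $\eta_m$ correspond to $\alpha_m$, so that $\mathbb E\eta_m^q\le C_qn^{-q/2}$. We use three facts repeatedly.

* On the circle, $F_m^{\pm1}=I\mp\alpha_mu_m+O(\eta_m^2)$.
* Terms odd in $\alpha_m$ have conditional mean zero given $\alpha_1,\dots,\alpha_{m-1}$.
* The joint law of the $\alpha_i$ is invariant under simultaneous orthogonal ($\beta=1$) or unitary ($\beta=2$) conjugation. Hence the expectation of a power of $W_m(\theta)$ is a multiple of $I$.

**Lemma 6.** For every $\theta$, $\ \mathbb EW_m(\theta)^{\pm2}\le(1+Cm/n)I$.

*Proof.* Put $D=A_{m-1}^{-1}$, $S=D^*D$, $Z=\alpha_mu_m$ and
$$P=F_m^{-1}F_m^{-*}=I+Z+Z^*+O(\eta_m^2+\eta_m^4).$$
Then $\operatorname{tr}W_m^2=\operatorname{tr}(PSPS)$ and $\operatorname{tr}W_{m-1}^2=\operatorname{tr}S^2$. Expand, and use $|\operatorname{tr}(YSY'S)|\le\|Y\|\|Y'\|\operatorname{tr}S^2$. The terms linear in $\alpha_m$ have mean zero, so
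$$\mathbb E\operatorname{tr}W_m^2\le(1+C/n)\,\mathbb E\operatorname{tr}W_{m-1}^2 .$$
Iterate from $W_0=I$. For $W_m^{-2}$, argue in the same way with $S^{-1}$ and $P^{-1}=I-Z-Z^*+O(\eta_m^2+\eta_m^4)$. ∎

The mean requires a finer estimate, which uses oscillation in $m$.

**Lemma 7.** Write $\mathbb EW_m(\theta)=w_m(\theta)I$. Then
$$\Big|w_k(\theta)-1-\frac1n\sum_{m=1}^k\cos2m\theta\Big|\le\frac{Ck}{n^2}\min\Big(k,\frac1{|\sin\theta|}\Big).$$

*Proof.* Let $D_m=A_m^{-1}$ and $v_m=A_m(\bar z)A_m(z)^{-1}$. Then $u_m=z^mv_{m-1}$, so each $v_m$ is unitary. Put
$$\tau_m=p^{-1}\mathbb E\operatorname{tr}\big(D_m\mathcal K(v_m)v_mD_m^*\big),\qquad\tau_0=1.$$
We have $|\operatorname{tr}(D_mYD_m^*)|\le\|Y\|\operatorname{tr}W_m$, and $\mathbb E\operatorname{tr}W_m\le Cp$ by Lemma 6. In particular $|\tau_m|\le C$.

Take the expected trace in (5) and divide by $p$. Odd powers of $Z$ contribute zero, and the powers $l\ge4$ contribute $O(n^{-2})$ in total. Lemma 5 evaluates the term $l=2$. This gives
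$$w_m-w_{m-1}=\frac{\operatorname{Re}(z^{2m}\tau_{m-1})}{n-m}+O(n^{-2}). \tag{9}$$

Next, $D_m=D_{m-1}F_m^{-1}$ and $v_m=F_m(\bar z)v_{m-1}F_m(z)^{-1}$. Expanding the six factors involving $F_m$,
$$F_m^{-1}\mathcal K(v_m)v_mF_m^{-*}=\mathcal K(v_{m-1})v_{m-1}+(\text{a term linear in }\alpha_m)+O(\eta_m^2+\eta_m^{12}).$$
Hence $|\tau_m-\tau_{m-1}|\le C/n$.

The numbers $\epsilon_m=\frac{\tau_{m-1}}{n-m}-\frac1n$ therefore satisfy $|\epsilon_1|\le Cn^{-2}$ and $|\epsilon_{m+1}-\epsilon_m|\le Cn^{-2}$. The partial sums of $\sum_{m\le k}z^{2m}$ are bounded by $\min(k,1/|\sin\theta|)$. Summing (9) and applying summation by parts to $\sum\epsilon_mz^{2m}$ proves the lemma. ∎

## 4. Proof of Theorem 1

Give the even $\mathsf H$-valued functions on the circle the inner product $\langle f,h\rangle=\int\operatorname{tr}(fh)$. Let $\mathcal T$ be the subspace of cosine polynomials of degree at most $k$, and $\mathcal T_0\subset\mathcal T$ those with mean zero. Let $\Pi$ and $\Pi_0$ be the corresponding orthogonal projections.

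Identify $x\in\mathsf H^k$ isometrically with $x(\theta)=\sqrt2\sum_jx_j\cos j\theta\in\mathcal T_0$. With $W=W_k$,
$$X=\sqrt{\kappa n}\,g,\qquad g:=\Pi_0W=\Pi W-I.$$

**The mean.** The error in Lemma 7 has $L^2$ norm at most $Ck^{3/2}n^{-2}$. Applying $\sqrt{\kappa n}\,\Pi_0$ to $n^{-1}\sum_{m\le k}\cos(2m\theta)I$ gives $b$. Thus $|\mathbb EX-b|\le C\sqrt{\kappa np}\,k^{3/2}n^{-2}$, as claimed in (a). In particular $|\mathbb EX|^2\le Ckd/n$.

**The Hessian.** Regard $V$ as a function of $g$. Its domain is a bounded open convex set $\Omega\subset\mathcal T_0$, and its sublevel sets are compact by (3) and Lemma 4. We differentiate $V$ using the duality behind Burg's maximum entropy principle [4, 14]. That principle also appears in the rate functions of [12].

On the positive definite elements of $\mathcal T$, the function $\Lambda\mapsto-\int\log\det\Lambda$ is strictly convex with gradient $-\Pi\Lambda^{-1}$. Therefore
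$$\Lambda=W^{-1}\text{ is the unique positive definite element of }\mathcal T\text{ with }\Pi\Lambda^{-1}=I+g. \tag{10}$$
Let $\mathcal Wf=WfW$, a positive invertible operator, and let $\mathcal H$ be its compression to $\mathcal T$. Differentiating (10) gives $d\Lambda=-\mathcal H^{-1}dg$. Since $V=\int\log\det\Lambda$ and $\langle I+g,\Lambda\rangle=\langle W,\Lambda\rangle=p$,
$$dV=\langle I+g,d\Lambda\rangle=-\langle\Lambda,dg\rangle .$$
Consequently
$$\nabla V=-\Pi_0\Lambda,\qquad\nabla^2V=\Pi_0\mathcal H^{-1}|_{\mathcal T_0}>0. \tag{11}$$

For a positive invertible operator $S$, the inverse of a compression is at most the compression of the inverse. This follows from $\langle\lambda,S^{-1}\lambda\rangle=\sup_y(2\langle\lambda,y\rangle-\langle y,Sy\rangle)$. Apply this to $\mathcal W$ and to $\mathcal H^{-1}$, and use $\operatorname{tr}(Y\lambda Y\lambda)\le\operatorname{tr}(\lambda^2Y^2)$ for Hermitian $Y,\lambda$. For $\lambda\in\mathcal T_0$ we obtain
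$$\begin{aligned}\langle\lambda,\nabla^2V\lambda\rangle&\le\langle\lambda,\mathcal W^{-1}\lambda\rangle\le\int\operatorname{tr}(\lambda^2W^{-2}),\\ \langle\lambda,(\nabla^2V)^{-1}\lambda\rangle&\le\langle\lambda,\mathcal W\lambda\rangle\le\int\operatorname{tr}(\lambda^2W^{2}).\end{aligned} \tag{12}$$

**Covariance and Fisher information.** By (6), $X$ has density $e^{-\varphi}$ with $\varphi(x)=\kappa(n-k)V(x/\sqrt{\kappa n})+\text{const}$. So $\nabla^2\varphi=(1-k/n)\nabla^2V$. The Brascamp–Lieb inequality, (12) and Lemma 6 give
$$\operatorname{Cov}X\le(1+Ck/n)\,\mathrm{Id},\qquad\mathbb E\nabla^2\varphi(X)\le(1+Ck/n)\,\mathrm{Id}. \tag{13}$$

Let $\chi\ge0$ be smooth, nonincreasing and zero for large arguments. Then $\chi(\varphi)$ has compact support, so integration by parts gives
$$\mathbb E\big[(\chi-\chi')(\varphi)\,(\partial_\lambda\varphi)^2\big]=\mathbb E\big[\chi(\varphi)\,\partial_\lambda^2\varphi\big].$$
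Drop the nonnegative term containing $-\chi'$ and let $\chi\uparrow1$. This yields
$$J:=\mathbb E[\nabla\varphi\otimes\nabla\varphi]\le(1+Ck/n)\,\mathrm{Id}. \tag{14}$$
The same cutoffs, chosen with $\chi'$ uniformly bounded, show that $e^{-\varphi/2}$ extended by zero lies in the Sobolev space $W^{1,2}(\mathsf H^k)$. Hence integration by parts produces no boundary terms. In particular $\mathbb E\nabla\varphi=0$ and $\mathbb E[X\otimes\nabla\varphi]=\mathrm{Id}$.

Let $\Delta=X-\nabla\varphi(X)$. This is the relative score of $X$, the gradient of its log-density with respect to the Gaussian law. Then $\mathbb E\Delta=\mathbb EX$ and
$$0\le\operatorname{Cov}\Delta=\operatorname{Cov}X+J-2\,\mathrm{Id}\le C\frac kn\,\mathrm{Id}.$$
The left inequality and (14) give $\operatorname{Cov}X\ge(1-Ck/n)\mathrm{Id}$, which completes (a).

Integrating the density over $\mathcal E^\perp$ shows that the relative score of $\Pi_{\mathcal E}X$ is $\mathbb E[\Pi_{\mathcal E}\Delta\mid\Pi_{\mathcal E}X]$. By Jensen's inequality,
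$$\mathcal I(\Pi_{\mathcal E}X)\le\mathbb E|\Pi_{\mathcal E}\Delta|^2\le Crk/n+|\mathbb EX|^2.$$
The relative score of $X-\mathbb EX$ is $\Delta-\mathbb E\Delta$, so for the centered vector the last term is absent. This proves (b). ∎

## 5. Proof of Theorem 2

Let $L$ be the log-density of $X$ relative to the law of $G$, so that $\nabla L(x)=x-\nabla\varphi(x)$. The following lemma avoids computing normalizing constants.

**Lemma 8.** Suppose that, along a sequence of parameters:

1. $\mathcal I(X)$ is bounded;
2. there are polynomials $U$ with $U(G)\Rightarrow N(0,\sigma^2)$;
3. there are open convex sets $\mathcal G$, on which $L$ is finite and smooth, with $\mathbb P(G\in\mathcal G)\to1$ and $\sup_{\mathcal G}|\nabla L-\nabla U|\to0$.

Then $d_{TV}(X,G)\to2\Phi(\sigma/2)-1$ and $U(X)\Rightarrow N(\sigma^2,\sigma^2)$.

*Proof.* The restriction of $L-U$ to $\mathcal G$ has an $o(1)$-Lipschitz extension to the whole space. By Gaussian concentration there are constants $a_n$ with $L(G)-U(G)-a_n\to0$ in probability.

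The variables $e^{L(G)}$ have mean one. They are uniformly integrable, because the relative entropy is bounded by (1). Markov's inequality excludes $a_n\to\infty$ along a subsequence, and uniform integrability excludes $a_n\to-\infty$. Every finite limit point $a$ satisfies $e^{a+\sigma^2/2}=1$. Hence $a_n\to-\sigma^2/2$.

With $\xi\sim N(0,\sigma^2)$, it follows that
$$d_{TV}(X,G)=\mathbb E(1-e^{L(G)})_+\to\mathbb E(1-e^{\xi-\sigma^2/2})_+=2\Phi(\sigma/2)-1.$$
Likewise, $\mathbb Ef(U(X))=\mathbb E[f(U(G))e^{L(G)}]\to\mathbb E[f(\xi)e^{\xi-\sigma^2/2}]$ for bounded continuous $f$. ∎

To prove Theorem 2 we may pass to subsequences. So assume that $\sigma_{n,k,p}\to\sigma\in[0,\infty]$, and that either $k\ge2$ throughout or $k=1$ throughout. For $k\ge2$ and $\sigma=0$, the claim follows from (2).

### 5.1. The case $k\ge2$, $0<\sigma<\infty$

Here $k^2d\asymp n$, so $\mathcal I(X)$ is bounded by Theorem 1. Put $\ell=\log n$, $\delta=16\sqrt{k\ell/n}$, $g=x/\sqrt{\kappa n}$ and $\|g\|_\infty=\sup_\theta\|g(\theta)\|$. We apply Lemma 8 with
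$$U(x)=\frac1{3\sqrt{\kappa n}}\int\operatorname{tr}x(\theta)^3,\qquad\mathcal G=\{x:\|g\|_\infty<\delta\}.$$
Since $k\le C\sqrt n$, we have $\ell\delta\to0$ and
$$\sqrt{dn}\,\ell^2\delta^3\le C\ell^{7/2}\sqrt{k/n}\to0. \tag{15}$$

**The set $\mathcal G$.** By Bernstein's inequality for trigonometric polynomials, $\|G\|_\infty$ is at most twice the maximum of $\|G(\theta)\|$ over $8k$ equally spaced points. For a unit vector $y$, the variable $y^*G(\theta)y$ is centered Gaussian with variance at most $2k$. The net from Lemma 5 gives
$$\mathbb P(\|G\|_\infty>t)\le16k\,e^{5\kappa-t^2/(64k)}.$$
Therefore $\mathbb P(G\in\mathcal G)\to1$ and $\mathbb E\|G/\sqrt{\kappa n}\|_\infty^8\le C\delta^8$.

**The gradient.** Let $x\in\mathcal G$. Then $I+g$ is a positive definite density, and so are its small perturbations. Hence $g\in\Omega$.

By the Lebesgue constant bound, $\Pi$ and $\Pi_0$ have norm at most $C\ell$ for $\|\cdot\|_\infty$. Since $\ell\delta\to0$, the map
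$$y\mapsto g-\Pi\big(y^2(I-y)^{-1}\big)$$
is a contraction of $\{y\in\mathcal T:\|y\|_\infty\le2\delta\}$ into itself. Its fixed point satisfies $\Pi(I-y)^{-1}=I+g$, so $\Lambda=I-y$ by (10).

The fixed point equation gives first $y=g+O(\ell\delta^2)$, and then $y=g-\Pi g^2+O(\ell^2\delta^3)$, uniformly in $\theta$. By (11), $\nabla V=g-\Pi_0g^2+O(\ell^2\delta^3)$. Since $k/n\le\delta^2$,
$$\nabla L=\sqrt{\kappa n}\,\big(g-(1-\tfrac kn)\nabla V\big)=\sqrt{\kappa n}\,\big(\Pi_0g^2+O(\ell^2\delta^3)\big).$$
Also $\nabla U=\sqrt{\kappa n}\,\Pi_0g^2$. Thus $\sup_{\mathcal G}|\nabla L-\nabla U|\le C\sqrt{dn}\,\ell^2\delta^3\to0$ by (15).

**The variance.** The odd cubic $U(G)$ is the orthogonal sum of its first and third Wiener chaos components.

We have $\mathbb EG(\theta)^2=\kappa(k+\sum_{j\le k}\cos2j\theta)I$. The three Wick contractions are equal by cyclicity of the trace. So the first component is
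$$\sqrt{\kappa/n}\int\Big(k+\sum_{j\le k}\cos2j\theta\Big)\operatorname{tr}G(\theta)=\langle b,G\rangle,$$
which has variance $d\lfloor k/2\rfloor/(2n)$.

For the third component, let $t_{ijl}=2^{3/2}\int\cos i\theta\cos j\theta\cos l\theta$. This equals $2^{-1/2}$ if one index is the sum of the other two, and is zero otherwise. Hence $\sum_{i,j,l\le k}t_{ijl}^2=\frac34k(k-1)$.

For an orthonormal basis $(e_a)$ of $\mathsf H$, the symmetric coefficient tensor of $\int\operatorname{tr}x^3$ is $t_{ijl}\operatorname{Re}\operatorname{tr}(e_ae_{a'}e_{a''})$. By (7),
$$\Sigma:=\sum_{a,a',a''}\big(\operatorname{Re}\operatorname{tr}(e_ae_{a'}e_{a''})\big)^2=\mathbb E\Big|\frac{G_1G_2+G_2G_1}2\Big|^2=\frac12\Big(\kappa^2p+\frac\beta2p+\big(1-\frac\beta2\big)d\Big).$$
In both cases $\Sigma=2\kappa c_p$. The third component therefore has variance
$$\frac{3!}{9\kappa n}\cdot\frac34k(k-1)\,\Sigma=\frac{c_pk(k-1)}n .$$
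So $\operatorname{Var}U(G)=\sigma_{n,k,p}^2$.

**Normality.** For all $x$ we have $|\nabla U|\le\sqrt{dn}\,\|g\|_\infty^2$ and $\|\nabla^2U\|\le2\|g\|_\infty$. The second-order Poincaré inequality bounds $d_{TV}(U(G),N(0,\sigma_{n,k,p}^2))$ by $C\sigma_{n,k,p}^{-2}\sqrt{dn}\,\delta^3$, which tends to $0$ by (15). All hypotheses of Lemma 8 hold, and this case is proved.

### 5.2. The case $k\ge2$, $\sigma=\infty$

Passing to a further subsequence, $p^2/n$ either tends to infinity or is bounded.

Suppose $p^2/n\to\infty$. By Theorem 1(a) with $k=2$, the variable $p^{-1/2}\operatorname{tr}X_2$ has bounded variance and mean $(1+o(1))\sqrt{d/(2n)}\to\infty$. The variable $p^{-1/2}\operatorname{tr}G_2$ is standard normal. Hence $d_{TV}(X,G)\to1$.

Suppose $p^2/n$ is bounded. Then $\sigma_{n,2,p}$ is bounded, and $\sigma_{n,j+1,p}\le2\sigma_{n,j,p}$ for $j\ge2$. For every large fixed $R$ we can therefore choose $2\le k'\le k$ with $R\le\sigma_{n,k',p}\le2R$. Projection onto the first $k'$ coordinates does not increase total variation. By §5.1, $\liminf d_{TV}(X,G)\ge2\Phi(R/2)-1$. Let $R\to\infty$.

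### 5.3. The case $k=1$

Now $X=\sqrt{2\kappa n}\,\alpha$, with $\alpha$ as in Lemma 5 for $N=n-1$. This makes sense for real $n$, which we allow in this subsection. We have
$$\nabla L(x)=x-\Big(1-\frac1n\Big)x\Big(I-\frac{x^2}{2\kappa n}\Big)^{-1}.$$
By Lemma 5,
$$\mathcal I(X)\le2dn\,\mathbb E\big[\eta^2(n^{-1}+\eta^2)^2\big]\le Cd/n^2. \tag{16}$$
This settles the case $\sigma=0$.

Let $0<\sigma<\infty$, so that $p\asymp n$. Take $\mathcal G=\{\|x\|<8\sqrt\kappa\}$. The net bound gives $\mathbb P(G\notin\mathcal G)\le2e^{-3\kappa}\to0$. On $\mathcal G$,
$$\nabla L=\frac xn-\frac{x^3}{2\kappa n}+O(\sqrt\kappa\,n^{-2}).$$
The error has Euclidean norm at most $C\sqrt d\,n^{-2}\to0$. Since $2T_4(y/2)=y^4-4y^2+2$, the main term is the gradient of $-\frac\kappa{8n}\operatorname{tr}2T_4(x/(2\sqrt\kappa))$. Let $U$ be this polynomial minus its Gaussian mean. By Johansson's theorem, $U(G)$ is asymptotically normal with variance $\lim\frac{\kappa^2}{64n^2}\cdot\frac8\beta=\sigma^2$. Lemma 8 applies.

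Finally let $p/n\to\infty$. Write $\kappa_p$ for $\kappa$ and put $a=\kappa_pn$, so that $\alpha$ has density proportional to $\det(I-\alpha^2)^{a-\kappa_p}$. We use the classical fact that corners of matrix Beta variables are again matrix Beta. To check it, write $\alpha=\begin{pmatrix}\alpha'&y\\y^*&c\end{pmatrix}$. Then
$$\det(I\pm\alpha)=\det(I\pm\alpha')\big(1\pm c-y^*(I\pm\alpha')^{-1}y\big).$$
Integrating the Schur complement factors over $c$ leaves a function of $y^*(I-\alpha'^2)^{-1}y$. Integrating this over $y$ gives a constant times $\det(I-\alpha'^2)^{\beta/2}$. So $\alpha'$ has a density of the same form, with exponent $a-\kappa_{p-1}$.

By iteration, the $q\times q$ corner of $X$ has the law of $X$ with parameters $q$ and $n'=a/\kappa_q$. Fix $R$ and take $q=\lfloor\sqrt{Rnp}\rfloor$, which is eventually at most $p$. Then $n'\to\infty$ and $q/n'\to R$. The previous case gives $\liminf d_{TV}(X,G)\ge2\Phi(\frac R2\sqrt{\beta/32})-1$. Let $R\to\infty$. This completes the proof of Theorem 2. ∎

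## 6. Proof of Theorem 3

In all three parts, sufficiency follows from Theorem 1(b) and (1). For necessity, we assume that the condition fails and work along a subsequence.

**(a)** Suppose $kp^2/n$ is bounded below by a positive constant. This remains true if we replace $k$ by $\min(k,\lfloor\varepsilon n\rfloor)$, where $\varepsilon>0$ is a small absolute constant. By Theorem 1(a), $\langle b/|b|,X\rangle$ then has bounded variance and mean at least $|b|/2$, which is bounded away from zero. But a sequence with bounded variances that converges in law to $N(0,1)$ has means tending to zero.

**(b)** Decreasing $k$, assume $k=\lfloor tn\rfloor$ with $0<t<\frac12$. Constants may now depend on $p$. Suppose $X_{j_n}\Rightarrow G_1$ for every sequence $j_n\le k$. Each $X_j$ is log-concave, so Borell's lemma gives
$$\max_{j\le k}\big|\mathbb E|X_j|^2-d\big|\to0. \tag{17}$$
We show that this forces $X$ to be close to $G$ in a coupling, and that this contradicts the positivity of $\mu$.

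The matrices $\zeta_j=\sqrt{2\kappa(n-j)}\,\alpha_j$ are independent. By (16) they converge in law to $G_1$, uniformly in $j\le k$. By Lemma 5 their fourth moments are bounded. We can therefore couple them with independent $G_j$ so that $\max_{j\le k}\mathbb E|\zeta_j-G_j|^2\to0$.

By (4), $X_j=\pi_j+\xi_j$, where $\pi_j$ depends only on $\alpha_1,\dots,\alpha_{j-1}$ and
$$\xi_j=(1-j/n)^{-1/2}R_{j-1}\zeta_jR_{j-1}^*.$$
The two terms are orthogonal in $L^2$. For $i=1,2$, Lemma 5 and conjugation invariance give $\mathbb E\rho_m^i=\big(1-\frac i{4(n-m)}+O(n^{-2})\big)I$. By independence,
$$\mathbb ER_{j-1}=(1-j/n)^{1/4}I+O(1/n),\qquad\mathbb E[R_{j-1}R_{j-1}^*]=(1-j/n)^{1/2}I+O(1/n).$$
Thus $\mathbb E|R_{j-1}-(1-j/n)^{1/4}I|^2=O(1/n)$. Since $R_{j-1}$ is a contraction independent of $\zeta_j$, we get $\mathbb E|\xi_j-\zeta_j|^2=O(1/n)$. Now (17) gives $\mathbb E|\pi_j|^2=\mathbb E|X_j|^2-\mathbb E|\xi_j|^2\to0$ uniformly in $j\le k$. Hence
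$$\max_{j\le k}\mathbb E|X_j-G_j|^2\to0. \tag{18}$$

The Fejér mean of the $(1,1)$ entry of a representing measure on the circle is nonnegative:
$$f(\theta)=1+\sqrt{\frac2{\kappa n}}\sum_{j\le k}\Big(1-\frac j{k+1}\Big)(X_j)_{11}\cos j\theta\ \ge0.$$
Define $\tilde f$ in the same way with $G_j$ in place of $X_j$. By (18) and Parseval's identity,
$$\mathbb E\int(\tilde f_-)^2\le\mathbb E\int(f-\tilde f)^2\to0 .$$
However, for $\theta\notin\pi\mathbb Z$, the variable $\tilde f(\theta)$ is Gaussian with mean $1$ and variance tending to $t/(3\kappa)>0$. Fatou's lemma gives $\liminf\mathbb E\int(\tilde f_-)^2>0$, a contradiction.

**(c)** Affine images of Gaussian vectors are Gaussian. We may therefore work with $X$, and decrease $k$ so that $\sigma_{n,k,p}\to\sigma\in(0,\infty)$. Suppose $d_{TV}(X,X')\to0$ for Gaussian vectors $X'$ with means $m$.

By the sufficiency in (a), the marginal of $X$ in the direction of $m$ tends to $N(0,1)$. So does that of $X'$, and hence $|m|\to0$. Since $X'$ and $2m-X'$ have the same law, $d_{TV}(X,2m-X)\to0$. By (14),
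$$d_{TV}(2m-X,-X)\le\mathbb E|\langle\nabla\varphi(X),m\rangle|\le C|m|\to0 .$$
Thus $d_{TV}(X,-X)\to0$. But the polynomial $U$ of §5.1 is odd, and Lemma 8 gives $U(X)\Rightarrow N(\sigma^2,\sigma^2)$, which is not symmetric about zero. This is a contradiction. ∎

**Remark.** For $k\ge2$, Theorem 1 gives convergence of every marginal of dimension $sd$ when $skp^2=o(n)$. Theorem 3(a) shows that this condition is necessary for bounded $s$, and Theorem 2 shows it for $s=k$. We do not prove necessity for $1\ll s\ll k$, and we do not identify the limit law of $X_j$ when $j/n\to t>0$.
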